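\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,tikz,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm_main}{Theorem \ref{thm:main}}
\newtheorem*{prop_main}{Proposition \ref{prop:reduce}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\T}{\overline{T}}

\title{Folding multiplane diagrams of knotted surfaces in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multiplane diagram encodes a surface in $S^4$ by a cyclic list of trivial tangles. Aranda and Engelhardt proved that any two diagrams of the same surface are related by multiplane moves, by reducing to the theorem of Meier and Zupan on diagrams with three tangles. We replace their reduction with a short and explicit one. It rests on the observation that a multiplane diagram can be folded in half, with its tangles placed side by side in pairs, without changing the surface.
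\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A link in $S^3$ can be cut into two trivial tangles, and a similar description is available one dimension higher. In 2017, Meier and Zupan showed that every surface in $S^4$ is encoded by three trivial tangles, called a \emph{triplane diagram}, and they found moves relating any two such diagrams of one surface \cite{MZ}. In 2022, Islambouli, Karimi, Lambert-Cole, and Meier allowed any number of tangles \cite{IKLM}. For the resulting \emph{multiplane diagrams}, Aranda and Engelhardt introduced a set of \emph{multiplane moves} and proved the following theorem \cite[Thm 5.10]{AE}.

\begin{thm_main}
If two multiplane diagrams represent isotopic surfaces in $S^4$, then finitely many multiplane moves carry one to the other.
\end{thm_main}

The work in \cite{AE} lies in lowering the number of tangles to three, where the theorem of Meier and Zupan takes over. To remove one tangle, the authors put a consecutive pair in a crossingless normal form, which rests on the classification of bridge splittings of unlinks \cite{Otal,BS}. They perform two--sector perturbations, justified by their theory of band surgery. They then deperturb an auxiliary triplane diagram, recognize it as completely decomposable by \cite[Prop 4.1]{MZ}, and apply a criterion for merging sectors \cite[Lem 5.4, Prop 5.9]{AE}.

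We replace this argument with a formula. Write $A|B$ for the tangle $B$ with the mirror image of $A$ placed to its left, and $C$ for the tangle of nested semicircles.

\begin{prop_main}
For $n\geq 4$, a multiplane diagram $(T_1,\dots,T_n)$ is related by multiplane moves to the diagram
\[(C,\ T_2|T_3,\ T_1|T_4,\ \dots,\ T_1|T_n),\]
which has $n-1$ tangles and represents the same surface.
\end{prop_main}

The proof has one geometric idea. The link in Figure~\ref{fig:two_spheres} has two evident bridge spheres, so a movie of such links can be read as a multiplane diagram in two ways. The rest is a perturbation of one crossingless tangle and a six--line table. We use no lemma of \cite{AE}, and none of the tools in the argument just described. We quote two theorems, both also used in \cite{AE}: Livingston's uniqueness of trivial disks, and the triplane theorem of Meier and Zupan, which we do not reprove.

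The strategy of passing to three tangles is that of \cite{AE}, and Islambouli and Naylor had earlier converted multisections of 4--manifolds into trisections \cite[Prop 8.4]{IN}. Reading a diagram from a movie with a fixed bridge sphere is in the spirit of the banded bridge splittings of \cite{MZ}. Doubling the bridge number is a familiar way to make a bridge sphere symmetric in its two sides; compare \cite{JT}.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

Everything is smooth, with corners rounded as needed. Surfaces in $S^4$ are closed, and may be disconnected or non-orientable.

\subsection{Trivial tangles}
Give $S^3=\mathbb{R}^3\cup\{\infty\}$ coordinates $(x,y,z)$. Closed regions such as $\{z\geq 0\}$ are understood to contain $\infty$. Our tangles lie in the ball $\{z\geq 0\}$, end on the $x$--axis, and are drawn in the $xz$--plane. The reflection of $T$ in $\{z=0\}$ is denoted by $\T$.

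A tangle in a 3--ball, or a system of disks in a 4--ball, is \emph{trivial} if it can be pushed into the boundary by an isotopy fixing its own boundary. Attaching a suitable braid below a trivial tangle turns it into a row of side-by-side arches. The product of a trivial tangle with an interval is a trivial disk system. So is the boundary connected sum of two trivial disk systems along a 3--ball that misses the disks. Every unlink bounds a trivial disk system, and this system is unique.

\begin{lemma}[\cite{Liv}]\label{lem:disks}
Two trivial disk systems in $B^4$ with the same boundary are isotopic rel boundary.
\end{lemma}

\subsection{Bridge multisections}
An unknotted 2--sphere $\Sigma\subset S^4$ is the binding of an open book whose pages are 3--balls. A choice of $n$ pages cuts $S^4$ into $n$ 4--balls, called \emph{sectors}. This is a \emph{bridge multisection} of a surface $F$ if $F$ is transverse to $\Sigma$ and to the chosen pages, meets these pages in trivial tangles, and meets the sectors in trivial disk systems.

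Listing the tangles in cyclic order gives a \emph{multiplane diagram}: a tuple $\Tcal=(T_1,\dots,T_n)$ of $b$--strand trivial tangles with common endpoints such that $T_i\cup\T_{i+1}$ is an unlink for each $i\in\mathbb{Z}_n$. By Lemma~\ref{lem:disks}, any such tuple determines a surface $F_\Tcal$ up to isotopy. It is a \emph{triplane diagram} if $n=3$.

\begin{remark}[Repeated tangles]\label{rem:repeat}
The sector between two copies of a tangle $T$ can be filled with $T\times I$, which only adds a collar to the next sector. Hence repeating a tangle, or removing a repetition, does not change $F_\Tcal$. In particular, nothing is lost by assuming $n\geq 3$.
\end{remark}

\subsection{Multiplane moves}
The \emph{multiplane moves} of \cite[Sec 5]{AE} are the following operations and their inverses.
\begin{enumerate}
\item An \emph{interior Reidemeister move} isotopes a tangle rel endpoints.
\item A \emph{mutual braid move} attaches one and the same braid below every tangle.
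\item A \emph{merge} deletes one tangle, provided that the result is a multiplane diagram of an isotopic surface. Its inverse is a \emph{split}.
\item An \emph{$m$--sector perturbation} pushes part of the surface across $\Sigma$, raising $b$ by one.
\end{enumerate}

Only two kinds of perturbation occur here. The 1--sector perturbations of a triplane diagram are the stabilizations of \cite{MZ}, and they enter only through Theorem~\ref{thm:MZ}. The others are the \emph{0--sector perturbations}, which we now describe.

Take one tangle $T_i$, positioned so that each strand has a single critical point of $z$. Choose a framed arc $\rho$ that rises monotonically from a point $*$ of $\{z=0\}$ and meets $T_i$ only at its top end. Cut $T_i$ at that end, and extend the two loose ends down along $\rho$, following the framing, to two new endpoints near $*$. In every other tangle, join the new endpoints by a small arch. The result is again a multiplane diagram: the new strands have one critical point each, the two unlinks involving $T_i$ change by an isotopy, and each other unlink gains a split unknot.

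\begin{theorem}[Thm 1.7 of \cite{MZ}]\label{thm:MZ}
Two triplane diagrams of isotopic surfaces in $S^4$ are related by finitely many interior Reidemeister moves, mutual braid moves, stabilizations, and destabilizations.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Folding multiplane diagrams}

Place the endpoints of our $b$--strand tangles at $x=1,\dots,2b$, and isotope the tangles into $\{x>0\}$. For two such tangles, let $A|B$ be the union of $B$ with the reflection of $A$ in $\{x=0\}$. Let $C$ consist of the semicircles in the $xz$--plane that join $-j$ to $j$, for $j=1,\dots,2b$. Both $A|B$ and $C$ are trivial tangles with $2b$ strands.

\subsection{Folds}

\begin{definition}
For $k\geq 2$, the \emph{fold} of a multiplane diagram $(A_k,\dots,A_1,B_1,\dots,B_k)$ is the tuple
\[(C,\ A_1|B_1,\ \dots,\ A_k|B_k).\]
\end{definition}

If the tangles are the vertices of a $2k$--gon, then we are folding it along the axis through the edges $A_1B_1$ and $A_kB_k$.

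\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.48]
\draw[dashed] (-6,0)--(6,0) node[right]{$z=0$};
\draw[dashed] (0,-4.6)--(0,3) node[above]{$x=0$};
\foreach \j in {1,2,3,4}{\draw[thick] (-\j,.7)--(-\j,0) arc (180:360:\j) -- (\j,.7);}
\draw[thick] (.6,.7) rectangle (4.4,2.4);
\node at (2.5,1.55){$B_i$};
\draw[thick] (-4.4,.7) rectangle (-.6,2.4);
\node at (-2.5,1.55){\reflectbox{$A_i$}};
\node at (4,-3.3){$\overline C$};
\end{tikzpicture}
\caption{The link $K_i=(A_i|B_i)\cup\overline C$ and its two bridge spheres.}
\label{fig:two_spheres}
\end{figure}

\begin{lemma}\label{lem:fold}
The fold of a multiplane diagram is a multiplane diagram of the same surface.
\end{lemma}

\begin{proof}
We build one surface $G$ and show that both tuples are diagrams of it. Let $K_i=(A_i|B_i)\cup\overline C\subset S^3$, as in Figure~\ref{fig:two_spheres}. The sphere $\{x=0\}$ cuts $K_i$ into $B_i$ and the mirror image of $A_i$, since the quarter circles of $\overline C$ only lengthen the ends of these tangles. Thus $K_i$ is the link $B_i\cup\overline{A}_i$, and so $K_1$ and $K_k$ are unlinks.

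Write $S^4=X_-\cup(S^3\times[1,k])\cup X_+$, where $X_\pm$ are 4--balls. Start with the links $K_i\times\{i\}$ and the product $\overline C\times[1,k]$. Let $Q$ be one of the two quadrants $\{z\geq 0,\ \pm x\geq 0\}$. What we have drawn meets the boundary of the 4--ball $Q\times[i,i+1]$ in a copy of $B_i\cup\overline B_{i+1}$ or of $A_i\cup\overline A_{i+1}$, up to mirror image. This is an unlink, and we fill it with trivial disks. Finally, cap off $K_1$ and $K_k$ with trivial disks in $X_-$ and $X_+$. The result is a closed surface $G$.

Now let $S$ be either $\{x=0\}$ or $\{z=0\}$. Call its positive side $V$ and its negative side $W$. The surface $G$ meets $S\times[1,k]$ in $P\times[1,k]$ for a finite set $P$. So $S\times[1,k]$ has a neighborhood in $(S^4,G)$ of the form $(S,P)\times D^2$. The 3--balls
\[W\times\{k\},\ \dots,\ W\times\{1\},\ V\times\{1\},\ \dots,\ V\times\{k\}\]
meet its boundary along $S\times\{2k\text{ points of }\partial D^2\}$, in this cyclic order. Inside the neighborhood, redirect them along radii of $D^2$ so that they all end on $S\times\{0\}$. They become $2k$ pages of an open book. Up to collars, its sectors are $X_\pm$ and the balls $V\times[i,i+1]$ and $W\times[i,i+1]$. As usual, a tangle in $W$ is read by reflecting it in $S$.

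If $S=\{x=0\}$, the tangles are $A_k,\dots,A_1,B_1,\dots,B_k$. Each sector other than $X_\pm$ contains the trivial disks of one quadrant, lengthened by a collar. Hence $G$ is represented by the given diagram.

If $S=\{z=0\}$, the tangles are $C,\dots,C,A_1|B_1,\dots,A_k|B_k$. The sector $V\times[i,i+1]$ contains the boundary connected sum of the trivial disks of the two quadrants, and $W\times[i,i+1]$ contains a product. So this is also a bridge multisection of $G$. By Remark~\ref{rem:repeat} we may keep just one copy of $C$, and $G$ is represented by the fold.

In both readings $V$ is oriented as a subset of $S^3$, and its pages are listed in order of increasing $i$. The two readings therefore give $S^4$ the same orientation, and no mirror image of $G$ is introduced.
\end{proof}

\subsection{Removing a sector}
One particular fold can be reached by perturbations alone, up to braid moves and isotopy.

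\begin{lemma}\label{lem:double}
A multiplane diagram $(T_1,\dots,T_n)$ is related by multiplane moves to $(C,\ T_1|T_2,\ \dots,\ T_1|T_n)$.
\end{lemma}

\begin{proof}
Suppose first that $T_1$ is a row of arches in the $xz$--plane, where the $j$th arch has height $j$ and stands over $[2j-1,2j]$. In that plane, choose disjoint increasing arcs $\rho_1,\dots,\rho_b$ with the blackboard framing, as in Figure~\ref{fig:arcs}. The arc $\rho_j$ starts at $x=-2j+\frac12$, passes above the first $j-1$ arches, and ends on the left side of the $j$th arch.

Perform the 0--sector perturbations along these arcs. The one along $\rho_j$ replaces the $j$th arch by two planar strands, joining $2j-1$ and $2j$ to their negatives. So $T_1$ becomes $C$. Every other tangle $T_i$ gains an arch over $[-2j,-2j+1]$ for each $j$, and so it becomes $T_1|T_i$.

In general, attach a braid $\beta$ below every tangle so that $T_1$ takes this form, and perturb as above. Then undo $\beta$ on the right and its reflection on the left by one mutual braid move. This produces $T_1|T_i$ for $i\geq2$. It leaves $C$ unchanged up to isotopy, because the two braids attached to $C$ are reflections of each other in $\{x=0\}$ and cancel along the semicircles.
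\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw (-4.6,0)--(4.6,0);
\draw[thick] (1,0)--(1,.7) arc (180:0:.5) -- (2,0);
\draw[thick] (3,0)--(3,1.9) arc (180:0:.5) -- (4,0);
\draw[red,thick] (-1.5,0) .. controls (-1.4,.4) and (-.5,.5) .. (1,.6);
\draw[red,thick] (-3.5,0) .. controls (-3.3,1.5) and (-1,1.65) .. (3,1.8);
\node[red] at (-.7,.85){$\rho_1$};
\node[red] at (-1.8,1.9){$\rho_2$};
\draw[->] (5.3,1)--(6.7,1);
\begin{scope}[xshift=12cm]
\draw (-4.6,0)--(4.6,0);
\foreach \j in {1,2,3,4}{\draw[thick] (\j,0) arc (0:180:\j);}
\end{scope}
\end{tikzpicture}
\caption{The 0--sector perturbations that turn $T_1$ into $C$, for $b=2$.}
\label{fig:arcs}
\end{figure}

\begin{proposition}\label{prop:reduce}
For $n\geq 4$, a multiplane diagram $(T_1,\dots,T_n)$ is related by multiplane moves to the diagram
\[(C,\ T_2|T_3,\ T_1|T_4,\ \dots,\ T_1|T_n),\]
which has $n-1$ tangles and represents the same surface.
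\end{proposition}

\begin{proof}
Call the given diagram $\Tcal$. Abbreviate $T_i$ to $i$, and write $1^m$ for $m$ consecutive copies of $T_1$. In each row below, the tuple on the left is the fold of the tuple on the right, where a semicolon marks the middle.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad\qquad}r@{\ ;\ }l}
(C,\ 1|2,\ 1|3,\ 1|4,\ \dots,\ 1|n)       & (1^{n-1}     & 2,3,4,\dots,n)\\
(C,\ 2|2,\ 1|2,\ 1|3,\ 1|4,\ \dots,\ 1|n) & (1^{n-1},2   & 2,2,3,4,\dots,n)\\
(C,\ 2|2,\ 1|3,\ 1|4,\ \dots,\ 1|n)       & (1^{n-2},2   & 2,3,4,\dots,n)\\
(C,\ 2|2,\ 2|3,\ 1|3,\ 1|4,\ \dots,\ 1|n) & (1^{n-2},2,2 & 2,3,3,4,\dots,n)\\
(C,\ 2|3,\ 1|3,\ 1|4,\ \dots,\ 1|n)       & (1^{n-2},2   & 3,3,4,\dots,n)\\
(C,\ 2|3,\ 1|4,\ \dots,\ 1|n)             & (1^{n-3},2   & 3,4,\dots,n)
\end{array}
\]
Since $n\geq4$, each tuple on the right is $\Tcal$ with some tangles repeated. By Remark~\ref{rem:repeat} and Lemma~\ref{lem:fold}, each tuple on the left is then a multiplane diagram of $F_\Tcal$. Consecutive tuples on the left differ by inserting or deleting one tangle, so they are related by a split or a merge. Lemma~\ref{lem:double} connects $\Tcal$ to the first row, and the last row is the diagram we want.
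\end{proof}

\begin{remark}[The merges are local]
The definition of a merge asks only that the surface be preserved, but the five moves in the table satisfy more. In each of them, the two sectors beside the inserted or deleted tangle together contain a trivial disk system, so the move just adds or erases a page of a bridge multisection. To see this, take the surface $G$ of Lemma~\ref{lem:fold} for the longer row. If the tangle is $1|2$, $2|3$, or $1|3$, then in each quadrant one of the two adjacent disk systems is a product, which adds a collar to the other. If it is $2|2$, then up to a collar the two sectors form $X_-\cup(S^3\times[1,2])$. In the reading along $\{x=0\}$ this ball consists of three consecutive sectors, two of which are products.
\end{remark}

\begin{remark}[Bridge numbers]
Let $c_i=|T_i\cup\T_{i+1}|$. Proposition~\ref{prop:reduce} produces $2b$ bridges, while \cite[Prop 5.9]{AE} produces $2b-c_2$, so the shorter argument is less economical. In return, the new diagram can be drawn at once, without simplifying any unlink. For instance, a 4--plane diagram becomes the triplane diagram $(C,\ T_2|T_3,\ T_1|T_4)$, whose unlinks have $c_2$, $c_1+c_3$, and $c_4$ components.
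\end{remark}

The main theorem now follows.

\begin{theorem}\label{thm:main}
If two multiplane diagrams represent isotopic surfaces in $S^4$, then finitely many multiplane moves carry one to the other.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:reduce} to each diagram until three tangles remain. The two triplane diagrams obtained represent isotopic surfaces, so Theorem~\ref{thm:MZ} relates them by multiplane moves. Reversing the moves made on the second diagram completes the sequence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
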